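\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\nl}{nl}
\DeclareMathOperator*{\Avg}{\mathbb{E}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\card}[1]{\left|{#1}\right|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Higher Order Nonlinearity]{An Explicit Family of Boolean Functions with Large Third and Higher Order Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We study the $r$th order nonlinearity of a Boolean function of $n$ variables, which is its Hamming distance from the polynomials of degree at most $r$.
For fixed $r$, almost all functions have $r$th order nonlinearity $2^{n-1}-2^{(1/2+o(1))n}$, but it is an open problem to exhibit such functions.
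The standard estimate for explicit functions, obtained by Carlet in 2008 for the inverse function, is $2^{n-1}-O(2^{(1-2^{-r})n})$.
For each $r\geq 3$ we give a trace polynomial of algebraic degree $r+1$ for which $2^{-r}$ can be replaced by $5/(7\cdot 2^{r-1}+2)$.
In particular, we obtain explicit quartic functions with third order nonlinearity $2^{n-1}-O(2^{5n/6})$, where the previous exponent was $7n/8$.
The proof rests on counting points in the kernels of multilinear forms, and on first and second moment estimates for quadratic character sums.
\end{abstract}

\maketitle

\section{Introduction}

We study the correlation
\[
\Cor_r(f)=\max_{\deg g\leq r}\card{\Avg_{v\in V}(-1)^{f(v)+g(v)}},
\]
where $V$ is an $n$-dimensional vector space over $\F_2$, $f\colon V\to\F_2$ is a Boolean function, $g$ runs over the Boolean functions on $V$ of algebraic degree at most $r$, and $\Avg$ denotes an average.
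The Hamming distance from $f$ to the Reed--Muller code of order $r$ is
\[
\nl_r(f)=2^{n-1}\left(1-\Cor_r(f)\right),
\]
and is called the {\it $r$th order nonlinearity} of $f$.
Functions for which it is large are wanted in cryptography \cite{Carlet-book}, in the study of covering radii \cite{CHLL}, and in complexity theory \cite{BNS,Viola-Wigderson}.

Fix $r\geq 1$ and let $n$ grow.
Parseval's identity shows that $\Cor_r(f)\geq 2^{-n/2}$ for every $f$, and a union bound shows that $\Cor_r(f)=O(n^{r/2}2^{-n/2})$ for almost all $f$.
For $r=1$ the bent functions attain the lower bound, but for larger $r$ it is an open problem to exhibit functions that come near it.
The usual way to estimate $\Cor_r(f)$ for a given $f$ is to remove $g$ by repeated differencing, and each step halves the exponent.
A representative result is due to Carlet \cite{Carlet}.
\begin{theorem}[Carlet, 2008]\label{thm:carlet}
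For fixed $r$, the function $f(x)=\Tr(x^{2^n-2})$ on $\F_{2^n}$ has $\nl_r(f)\geq 2^{n-1}-O(2^{(1-2^{-r})n})$.
\end{theorem}
Viola and Wigderson \cite{Viola-Wigderson} give correlation bounds of the form $\exp(-\Omega(n/2^r))$ for other explicit functions.
In 2023, Gao, Kan, Li, Xu, and Wang \cite{GKLXW} analyzed $\Tr(x^{2^{r+1}-1})$ and obtained the sharpest bounds then known for explicit functions when $r\geq 3$ is fixed.
Their bounds have the same exponent as Theorem \ref{thm:carlet}, which for third order nonlinearity is $7n/8$.

This paper lowers that exponent.
Let $r\geq 3$ and $k\geq 1$ be integers, and put
\[
m=2^{r-2},\qquad q=2^{mk}.
\]
Let $K\subset L\subset F$ be the fields of orders $q$, $q^2$, and $q^4$, and let $\Tr\colon F\to\F_2$ be the absolute trace.
Choose any $\alpha\in F\setminus L$ and any $k$-dimensional $\F_2$-subspace $S$ of $F$.
Define $\Phi\colon L\to F$ and $\Psi\colon K\to F$ by
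\[
\Phi(y)=y^3+\alpha y^5,\qquad \Psi(z)=z^3+\alpha z^5+\alpha^2z^9+\alpha^3z^{17}.
\]
\begin{theorem}\label{thm:main}
The Boolean function
\begin{equation}\label{eq:f}
f(s,x,y,z)=\Tr\left(sx^{2^r-1}+\left(\Phi(y)+\Psi(z)\right)x^{2^{r-1}-1}\right)
\end{equation}
on $S\times F\times L\times K$ has $n=(7m+1)k$ variables and algebraic degree at most $r+1$, and it satisfies
\[
\Cor_r(f)\leq 30\cdot 2^{-5k/2}.
\]
\end{theorem}
Adjoining variables on which a function does not depend cannot increase $\Cor_r$, as one sees by fixing their values.
So for any $n\geq 7m+1$ we may take $k=\lfloor n/(7m+1)\rfloor$, at the cost of a factor of at most $2^{5/2}$.
\begin{corollary}\label{cor:main}
Let $r\geq 3$ and $n\geq 7\cdot 2^{r-2}+1$.
There is an explicit Boolean function $f$ of $n$ variables and algebraic degree at most $r+1$ with
\[
\nl_r(f)\geq 2^{n-1}-85\cdot 2^{(1-\theta_r)n},\qquad\text{where}\quad\theta_r=\frac{5}{7\cdot 2^{r-1}+2}.
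\]
\end{corollary}
The ratio of $\theta_r$ to $2^{-r}$ is $4/3$ for $r=3$, and increases to the limit $10/7$.
Table \ref{tab:exponents} gives the first three cases, in each of which our exponent is, to our knowledge, the best obtained for an explicit function.
\begin{table}[ht]
\caption{Exponents $c$ in $\nl_r(f)\geq 2^{n-1}-O(2^{cn})$}\label{tab:exponents}
\begin{center}
\begin{tabular}{c|c|c}
$r$ & From \cite{Carlet,GKLXW} & From Corollary \ref{cor:main} \\
\hline
$3$ & $7/8=0.875$ & $5/6\approx 0.833$ \\
$4$ & $15/16\approx 0.938$ & $53/58\approx 0.914$ \\
$5$ & $31/32\approx 0.969$ & $109/114\approx 0.956$
\end{tabular}
\end{center}
\end{table}

We do not reach the exponent $c=1/2$ of a random function, so the full problem remains open.
Also, $\theta_r$ still decays exponentially with $r$.
The result is therefore aimed at small orders, and we claim no record for large ones.

Section \ref{sec:method} reduces Theorem \ref{thm:main} to two propositions.
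The first concerns the kernels of multilinear forms and is proved in Section \ref{sec:kernels}.
The second is a character sum estimate, which we prepare in Section \ref{sec:general} and prove in Section \ref{sec:moments}.

\section{Method of Proof}\label{sec:method}

The notation introduced before Theorem \ref{thm:main} stays in force throughout.
Note that $2\leq m\leq q$.
Unless another field is named, linearity and degree are understood over $\F_2$.

For $h\in F$, let $D_h$ be the difference operator in the variable $x\in F$, so that $D_hG(x)=G(x+h)+G(x)$, with any other variables held fixed.
For a tuple $h=(h_1,\ldots,h_j)$ we put $D_h=D_{h_1}\cdots D_{h_j}$.
Each difference lowers the degree by at least one.
If $G$ has degree at most $j$, then $D_hG$ is a constant, and this constant is multilinear in $h_1,\ldots,h_j$.

Since $x^{2^j-1}$ is the product of the $j$ additive maps $x,x^2,\ldots,x^{2^{j-1}}$, its $j$-fold difference is a permanent, which in characteristic $2$ is the Moore determinant
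\[
\Delta_j(h_1,\ldots,h_j)=\det\left(h_i^{2^t}\right)_{1\leq i\leq j,\ 0\leq t<j}.
\]
This vanishes if and only if $h_1,\ldots,h_j$ are linearly dependent \cite[Lemma 3.51]{Lidl-Niederreiter}.
A tuple $h\in F^{r-2}$ is dependent only if one of $m-1$ nontrivial linear combinations vanishes, so the proportion of dependent tuples in $F^{r-2}$ is less than $m/q^4$.

The {\it kernel} of an $r$-linear form $T\colon F^r\to\F_2$ is the set of $(u_1,\ldots,u_{r-1})$ for which the functional $T(u_1,\ldots,u_{r-1},\cdot\,)$ is zero.
We write $\kappa(T)$ for the density of the kernel in $F^{r-1}$.
Our first proposition explains the first term of \eqref{eq:f}: it makes the kernel small for almost every value of $s$, whatever polynomial is used to approximate $f$.
\begin{proposition}\label{prop:kernel}
Let $T\colon F^r\to\F_2$ be an $r$-linear form, and put $T_s=T+\Tr(s\Delta_r)$ for $s\in F$.
Then $\kappa(T_s)\leq 3m/q^2$ for all $s\in F$ with at most one exception.
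\end{proposition}
If $Q$ is a Boolean function of degree at most $2$, then its {\it polar form} is the alternating bilinear form $B(u,v)=Q(u+v)+Q(u)+Q(v)+Q(0)$, and its {\it radical} is the space of all $u$ with $B(u,\cdot\,)=0$.
Our second proposition estimates the sum that remains after $r-2$ differences have been taken.
\begin{proposition}\label{prop:sum}
Let $\Lambda\colon F\to F$ be a linear map with $\card{\ker\Lambda}=m$, let $e\in F$, and let $Q$ be a Boolean function of degree at most $2$ on $F\times L\times K$.
Let $R$ be the radical of $x\mapsto Q(x,0,0)$, and put $\beta=\card{R}/\card{F}$.
Then the function
\[
H(x,y,z)=\Tr\left(\left(\Phi(y)+\Psi(z)\right)\left(\Lambda(x)+e\right)\right)+Q(x,y,z)
\]
satisfies
\[
\card{\Avg_{x,y,z}(-1)^{H(x,y,z)}}\leq 36\sqrt{m}\,q^{-5/2}+64\sqrt{\beta}\,q^{-3/2}.
\]
\end{proposition}
We now deduce the main theorem from these.
The first step is the familiar differencing argument, as in \cite{BNS,Carlet,Viola-Wigderson}, but we apply it only to the variable $x$, and only $r-2$ times.
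\begin{proof}[Proof of Theorem \ref{thm:main}]
The number of variables is $k+4mk+2mk+mk$.
The maps $\Phi$ and $\Psi$ have degree at most $2$ and $x^{2^j-1}$ has degree at most $j$, so $f$ has degree at most $r+1$.

Let $g$ be a Boolean function of degree at most $r$ on $S\times F\times L\times K$.
For $s\in S$, put
\[
G_s(x,y,z)=f(s,x,y,z)+g(s,x,y,z),\qquad c(s)=\card{\Avg_{x,y,z}(-1)^{G_s}}.
\]
It suffices to show that $\Avg_{s\in S}c(s)\leq 30\cdot 2^{-5k/2}$.

For any Boolean function $G$ on $F\times L\times K$, the Cauchy--Schwarz inequality gives
\[
\card{\Avg_{x,y,z}(-1)^{G}}^2\leq\Avg_{y,z}\card{\Avg_x(-1)^G}^2=\Avg_{h\in F}\,\Avg_{x,y,z}(-1)^{D_hG}.
\]
We use this $r-2$ times, each time moving the square inside the average over the earlier directions, again by Cauchy--Schwarz.
The result is
\begin{equation}\label{eq:weyl}
c(s)^m\leq\Avg_{h\in F^{r-2}}\card{\Avg_{x,y,z}(-1)^{D_hG_s}}.
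\end{equation}

For $h\in F^{r-2}$, the map $D_h(x^{2^{r-1}-1})$ is affine, with linear part $\Lambda_h(x)=\Delta_{r-1}(h,x)$.
If $e_h$ is its constant term, then
\[
D_hG_s=\Tr\left(\left(\Phi(y)+\Psi(z)\right)\left(\Lambda_h(x)+e_h\right)\right)+Q_{s,h}(x,y,z),
\]
where
\[
Q_{s,h}=D_h\left(\Tr(sx^{2^r-1})+g(s,x,y,z)\right)
\]
has degree at most $2$ in $(x,y,z)$.

Let $T(u_1,\ldots,u_r)=D_{u_1}\cdots D_{u_r}g$.
Because $g$ has total degree at most $r$, this is an $r$-linear form on $F$ that does not depend on $s$, $x$, $y$, or $z$.
With $T_s$ as in Proposition \ref{prop:kernel}, the polar form of $x\mapsto Q_{s,h}(x,0,0)$ is $(u,v)\mapsto T_s(h,u,v)$.
So if $\beta(s,h)$ is the density of its radical in $F$, then
\[
\Avg_{h\in F^{r-2}}\beta(s,h)=\kappa(T_s).
\]

If $h$ is independent, then $\ker\Lambda_h$ is the span of $h$, which has $m$ elements, and Proposition \ref{prop:sum} applies.
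The dependent $h$ contribute at most $m/q^4\leq q^{-5/2}$ to \eqref{eq:weyl}.
By concavity of the square root, we obtain
\[
c(s)^m\leq 37\sqrt{m}\,q^{-5/2}+64\sqrt{\kappa(T_s)}\,q^{-3/2}.
\]
Since $64\sqrt{3}<111$, Proposition \ref{prop:kernel} shows that $c(s)^m\leq 148\sqrt{m}\,q^{-5/2}$ for all $s\in S$ but at most one.
For an exceptional $s$ we use $\kappa(T_s)\leq 1$ to get $c(s)^m\leq 148\sqrt{m}\,q^{-3/2}$.

Now $q^{1/m}=2^k$, and $148\sqrt{m}\leq 15^m$ for $m\geq 2$.
As $\card{S}=2^k$, it follows that
\[
\Avg_{s\in S}c(s)\leq 15\cdot 2^{-5k/2}+2^{-k}\cdot 15\cdot 2^{-3k/2}=30\cdot 2^{-5k/2}.\qedhere
\]
\end{proof}

\section{Kernels of Multilinear Forms}\label{sec:kernels}

Here we prove Proposition \ref{prop:kernel}.
If $T$ is an $r$-linear form on $F$, then averaging over the last variable shows that
\begin{equation}\label{eq:bias}
\kappa(T)=\Avg_{u\in F^r}(-1)^{T(u)}.
\end{equation}
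Thus $-\log_2\kappa(T)$ is the analytic rank of $T$, as defined by Gowers and Wolf \cite{Gowers-Wolf}.
Lovett \cite{Lovett} showed that analytic rank is subadditive.
His proof is short, and we reproduce it.
\begin{lemma}[Lovett, 2019]\label{lem:lovett}
If $T$ and $T'$ are $r$-linear forms on $F$, then $\kappa(T)\kappa(T')\leq\kappa(T+T')$.
\end{lemma}
\begin{proof}
Let $M=\sum_{I}M_I$, where $I$ runs over the subsets of $\{1,\ldots,r\}$ and $M_I$ is a multilinear form in the variables $u_i$ with $i\in I$.
Fix an index $i$, and let $M'$ be the sum of those $M_I$ with $i\in I$.
Then $M+M'$ does not involve $u_i$, and the average of $(-1)^{M'}$ over $u_i$ is $0$ or $1$.
Hence $\card{\Avg(-1)^M}\leq\Avg(-1)^{M'}$.
Doing this for $i=1,\ldots,r$ in turn removes every term except the top one, so that
\begin{equation}\label{eq:top}
\card{\Avg(-1)^M}\leq\kappa\left(M_{\{1,\ldots,r\}}\right).
\end{equation}
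By \eqref{eq:bias},
\[
\kappa(T)\kappa(T')=\Avg_{w\in F^r}\,\Avg_{u\in F^r}(-1)^{T(u)+T'(u+w)}.
\]
For fixed $w$, the function $u\mapsto T(u)+T'(u+w)$ has the shape of $M$, with top term $T+T'$.
So \eqref{eq:top} completes the proof.
\end{proof}
Next we bound the kernel of a form coming from the Moore determinant.
We use the invariance of the trace under the Frobenius map to describe the kernel by a polynomial equation, as is done for a trilinear form in \cite[Section 3]{Katz-Langevin}.
An estimate of the following kind also underlies the analysis of $\Tr(x^{2^{r+1}-1})$ in \cite{GKLXW}.
\begin{lemma}\label{lem:moore}
If $c$ is a nonzero element of $F$, then $\kappa(\Tr(c\Delta_r))\leq 5m^2/q^4$.
\end{lemma}
\begin{proof}
Let $h\in F^{r-2}$ be independent.
Expanding the determinant along its last two rows, we have
\[
\Delta_r(h,u,v)=\sum_{\substack{0\leq i,j<r\\ i\neq j}}d_{i,j}\,u^{2^i}v^{2^j},
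\]
where the minors $d_{i,j}$ depend only on $h$, and $d_{r-1,0}=\Delta_{r-2}(h)^2\neq 0$.
Inside the trace we may raise the $(i,j)$ term to the power $2^{r-1-j}$, so that
\[
\Tr\left(c\Delta_r(h,u,v)\right)=\Tr\left(P_h(u)\,v^{2^{r-1}}\right),
\]
where
\[
P_h(u)=\sum_{i\neq j}\left(cd_{i,j}\right)^{2^{r-1-j}}u^{2^{r-1+i-j}}.
\]
Thus $(h,u)$ is in the kernel if and only if $P_h(u)=0$.
The largest exponent in $P_h$ comes only from $(i,j)=(r-1,0)$, so $P_h$ has degree exactly $2^{2r-2}=4m^2$.
The independent $h$ therefore contribute at most $4m^2/q^4$ to the density of the kernel, and the dependent $h$ contribute at most $m/q^4$.
\end{proof}
Suppose now that two distinct elements $s,s'\in F$ both violate the bound in Proposition \ref{prop:kernel}.
Since $T_s+T_{s'}=\Tr((s+s')\Delta_r)$, Lemmas \ref{lem:lovett} and \ref{lem:moore} give
\[
\frac{9m^2}{q^4}<\kappa(T_s)\kappa(T_{s'})\leq\frac{5m^2}{q^4}.
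\]
This contradiction proves Proposition \ref{prop:kernel}.

\section{Character Sums: General Remarks}\label{sec:general}

We turn to Proposition \ref{prop:sum}, beginning with two standard facts about quadratic functions.
\begin{lemma}\label{lem:quadratic}
Let $Q$ be a Boolean function of degree at most $2$ on a space $V$, with radical $R$.
Then
\[
\card{\Avg_{v\in V}(-1)^{Q(v)}}=\sqrt{\frac{\card{R}}{\card{V}}}\ \Avg_{u\in R}(-1)^{Q(u)+Q(0)},
\]
and the last average is $0$ or $1$.
\end{lemma}
\begin{proof}
If $B$ is the polar form of $Q$, then the square of the left side is
\[
\Avg_{u,v\in V}(-1)^{Q(u)+Q(0)+B(u,v)}=\frac{\card{R}}{\card{V}}\Avg_{u\in R}(-1)^{Q(u)+Q(0)}.
\]
The function $Q+Q(0)$ is linear on $R$, so the last average is $0$ or $1$, and equals its own square root.
\end{proof}
\begin{lemma}\label{lem:gold}
Let $c$ be a nonzero element of $F$, and let $\lambda$ and $\lambda'$ be affine Boolean functions on $L$ and $K$, respectively.
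Then
\[
\card{\Avg_{y\in L}(-1)^{\Tr(c\Phi(y))+\lambda(y)}}\leq\frac{4}{q},\qquad
\card{\Avg_{z\in K}(-1)^{\Tr(c\Psi(z))+\lambda'(z)}}\leq\frac{16}{\sqrt{q}}.
\]
\end{lemma}
\begin{proof}
Let $(N,j)$ be $(L,2)$ or $(K,4)$, and let $\Tr_N$ be the absolute trace of $N$.
Since $\alpha\notin L$, the elements $1,\alpha,\ldots,\alpha^{j-1}$ form a basis of $F$ over $N$.
So the relative traces $c_i=\Tr_{F/N}(c\alpha^{i-1})$, for $1\leq i\leq j$, are not all zero.
Up to an affine function, the exponent in our sum is
\[
\Tr_N\left(\sum_{i=1}^{j}c_iv^{2^i+1}\right).
\]
Its polar form is $(u,v)\mapsto\Tr_N(A(u)v^{2^j})$, where
\[
A(u)=\sum_{i=1}^{j}\left(c_i^{2^j}u^{2^{j+i}}+c_i^{2^{j-i}}u^{2^{j-i}}\right).
\]
This is a nonzero polynomial of degree at most $2^{2j}$, so the radical has at most $2^{2j}$ elements.
By Lemma \ref{lem:quadratic}, the average has magnitude at most $2^j/\sqrt{\card{N}}$.
\end{proof}
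From now on $\Lambda$, $e$, $Q$, $R$, $\beta$, and $H$ are as in Proposition \ref{prop:sum}, and we put
\[
W=\Avg_{x,y,z}(-1)^{H(x,y,z)}.
\]
As $Q$ has degree at most $2$, we can write
\[
Q(x,y,z)=Q_0(x)+\mu(x,y)+\nu(x,z)+Q_1(y,z),
\]
where $\mu$ and $\nu$ are bilinear, $Q_0$ and $Q_1$ have degree at most $2$, and $Q_0(0)=0$.
The radical of $Q_0$ is $R$, and we let $B$ be its polar form.
For $u\in F$, define
\[
\varphi(u)=\Avg_{y\in L}(-1)^{\Tr(\Phi(y)\Lambda(u))+\mu(u,y)},\qquad
\gamma(u)=\Avg_{z\in K}(-1)^{\Tr(\Psi(z)\Lambda(u))+\nu(u,z)}.
\]
These never exceed $1$ in magnitude, and Lemma \ref{lem:gold} shows that
\begin{equation}\label{eq:small}
\card{\varphi(u)}\leq\frac{4}{q}\quad\text{and}\quad\card{\gamma(u)}\leq\frac{16}{\sqrt{q}}\qquad\text{for }u\notin\ker\Lambda.
\end{equation}

\section{First and Second Moments}\label{sec:moments}

We give two estimates for $W$.
The first is useful when $R$ is large, because then the sum over $x$ vanishes for most $(y,z)$.
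\begin{lemma}\label{lem:first}
We have $\card{W}\leq m\beta^{-1/2}q^{-4}+64\sqrt{\beta}\,q^{-3/2}$.
\end{lemma}
\begin{proof}
For fixed $y$ and $z$, the function $x\mapsto H(x,y,z)$ differs from $Q_0$ by an affine function, so its radical is $R$.
Moreover,
\[
H(u,y,z)+H(0,y,z)=Q_0(u)+\Tr\left(\left(\Phi(y)+\Psi(z)\right)\Lambda(u)\right)+\mu(u,y)+\nu(u,z).
\]
So by Lemma \ref{lem:quadratic},
\[
\card{W}\leq\Avg_{y,z}\card{\Avg_x(-1)^{H(x,y,z)}}=\sqrt{\beta}\ \Avg_{u\in R}(-1)^{Q_0(u)}\varphi(u)\gamma(u).
\]
At most $m$ of the $\beta q^4$ elements of $R$ lie in $\ker\Lambda$.
For the others, $\card{\varphi(u)\gamma(u)}\leq 64q^{-3/2}$ by \eqref{eq:small}.
\end{proof}
When $R$ is small, the sum over $x$ can be nonzero for all $(y,z)$, and we need cancellation in $z$ as well.
We get it from the classical treatment of bilinear sums, which is to square and then average over the longer variable, here $y$.
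\begin{lemma}\label{lem:second}
We have $W^2\leq 261\,mq^{-5}+1024\,\beta q^{-2}$.
\end{lemma}
\begin{proof}
By Cauchy--Schwarz,
\begin{equation}\label{eq:second}
W^2\leq\Avg_y\card{\Avg_{x,z}(-1)^{H(x,y,z)}}^2=\Avg_{u,z,z'}\,\Avg_{x,y}(-1)^{H(x+u,y,z)+H(x,y,z')},
\end{equation}
where $u$ runs over $F$ and $z,z'$ run over $K$.
For fixed $u$, $z$, and $z'$, the last exponent is the sum of a constant and the two functions
\begin{align*}
X(x)&=B(u,x)+\Tr\left(\left(\Psi(z)+\Psi(z')\right)\Lambda(x)\right)+\nu(x,z)+\nu(x,z'),\\
Y(y)&=\Tr\left(\Phi(y)\Lambda(u)\right)+\mu(u,y)+Q_1(y,z)+Q_1(y,z').
\end{align*}
Since $X$ is linear, the average of $(-1)^{X}$ over $x$ is $0$ or $1$.
Since $Q_1(y,z)+Q_1(y,z')$ is affine in $y$, Lemma \ref{lem:gold} shows that the average of $(-1)^Y$ over $y$ has magnitude at most $4/q$ when $u\notin\ker\Lambda$.
So if we put
\[
p(u)=\Avg_{z,z'}\,\Avg_x(-1)^{X(x)}=\Avg_x(-1)^{B(u,x)}\gamma(x)^2,
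\]
then $p(u)\geq 0$, and \eqref{eq:second} gives
\begin{equation}\label{eq:split}
W^2\leq\frac{m}{q^4}\max_{u\in F}p(u)+\frac{4}{q}\Avg_{u\in F}p(u).
\end{equation}
By \eqref{eq:small}, we have $\gamma(x)^2\leq 256/q$ for all but at most $m$ values of $x$.
Therefore
\[
p(u)\leq\frac{m}{q^4}+\frac{256}{q}
\]
for every $u$, while
\[
\Avg_{u\in F}p(u)=\frac{1}{q^4}\sum_{x\in R}\gamma(x)^2\leq\frac{m}{q^4}+\frac{256\beta}{q}.
\]
Substituting these in \eqref{eq:split}, we find that
\[
W^2\leq\frac{m^2}{q^8}+\frac{260m}{q^5}+\frac{1024\beta}{q^2},
\]
and the first term is at most $m/q^5$ because $m\leq q$.
\end{proof}
If $\beta>m/q^3$, then Lemma \ref{lem:first} gives $\card{W}\leq\sqrt{m}\,q^{-5/2}+64\sqrt{\beta}\,q^{-3/2}$.
If $\beta\leq m/q^3$, then Lemma \ref{lem:second} gives $W^2\leq 1285\,mq^{-5}$, so that $\card{W}\leq 36\sqrt{m}\,q^{-5/2}$.
Proposition \ref{prop:sum} holds in both cases, and the proof of Theorem \ref{thm:main} is complete.

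\end{document}
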